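\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ttt}{\mathbb{T}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\bf Necessary and sufficient conditions for the large deviations of stationary Gaussian sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

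\begin{document}
\maketitle

\begin{abstract}
We characterize the stationary Gaussian sequences whose empirical process satisfies a large deviation principle with a good rate function: the spectral density must be bounded, and a family of deterministic variational problems must converge. For a large class of densities, including nowhere continuous ones, the second condition reduces to the convergence of $n^{-1}\Var(X_1+\dots+X_n)$. In general it is arithmetic: discontinuities on a countable set of frequencies in $(0,\pi)$ can destroy the principle if and only if these frequencies are rationally dependent modulo $2\pi$. For densities bounded away from zero, we also determine exactly when the rate function is the specific relative entropy, as in the theorem of Donsker and Varadhan.
\end{abstract}

\noindent{\bf AMS Subject Classification:} 60F10; 60G10; 60G15.\par\smallskip
\noindent{\bf Key Words:} large deviations; moving average processes; empirical process; Toeplitz matrices; $\Gamma$-convergence.

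\section{Introduction}

Let $X=(X_k)_{k\in\zz}$ be a real, centered, stationary Gaussian sequence, not identically zero. If it has a spectral density $f$, it can be realized as the moving average
\begin{equation}\label{ma}
X_k=\sum_{j\in\zz}a_j\xi_{k+j},\qquad g(\theta):=\sqrt{f(\theta)}=\sum_{j\in\zz}a_je^{ij\theta},
\end{equation}
of a standard Gaussian white noise $\xi$. For a sequence $x$, let $\tilde x$ be the $n$-periodic extension of $(x_1,\dots,x_n)$, let $\tau$ be the shift, and put
$$R_n(x):=\frac1n\sum_{k=1}^n\delta_{\tau^k\tilde x}.$$
A large deviation principle (LDP) for the empirical process $R_n(X)$ governs the empirical measures of $X$ and its non-linear additive functionals
\begin{equation}\label{add}
\frac1n\sum_{k=1}^nF(X_k,\dots,X_{k+l}).
\end{equation}

Donsker and Varadhan \cite{DV} proved this LDP when $f$ is continuous and $\log f$ is integrable, with an entropy as rate function. Their theorem was extended by Steinberg and Zeitouni \cite{SZ}, Baxter and Jain \cite{BJ}, Bryc and Dembo \cite{BD1} and, for non-Gaussian innovations, Wu \cite{Wu}. To our knowledge, all published extensions assume a continuous spectral density. Bryc and Dembo \cite{BD1} also showed that the LDP may fail when $f$ is bounded but discontinuous. Quadratic functionals are treated in \cite{BD2,BGR}. The starting point of the present work is the paper of Djellout, Guillin and Wu \cite{DGW} on the moderate deviation counterpart of \cite{DV}. The same division appears there: an integrability condition on $f$ suffices for the periodogram, whereas for (\ref{add}) the function $g$ is assumed continuous, so that its Fej\'er approximations converge uniformly.

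Our purpose is to find out for which Gaussian sequences the LDP holds. We prove the following.
\begin{itemize}
\item The LDP holds with a good rate function if and only if $X$ has a bounded spectral density and its normalized Cameron--Martin energies $\Gamma$-converge. We identify the rate function (Theorem \ref{main}).
\item If the essential upper envelope of $f$ is continuous on $(0,\pi)$ outside a countable independent set, the second condition is equivalent to the convergence of $n^{-1}\Var(X_1+\dots+X_n)$ (Theorem \ref{var}). The density itself may be discontinuous everywhere.
\item Independence cannot be dropped: every integer relation between frequencies gives a counterexample (Theorem \ref{res}).
\item For $f$ bounded away from $0$ and $\infty$, the LDP holds with the specific relative entropy as rate function if and only if the mean periodogram converges everywhere to the upper envelope of $f$ (Theorem \ref{ent}).
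\end{itemize}

Uniform approximation of $g$ is replaced by the following observation. A rare event can be realized, at almost optimal cost, by a deterministic signal plus a centered noise with bounded covariance matrix. The noise sees $g$ only through its $L^2$ class, so the discontinuities of $f$ act on the signal alone.

Section 2 states the general criterion and Section 3 the explicit ones. Section 4 contains the a priori estimates, and Section 5 the proofs of the theorems.

\section{LDP for the empirical process}

Let $\PP$ be the set of stationary probability measures on $\rr^\zz$. We do not distinguish between a stationary process and its law. The weak topology of $\PP$ is metrized by the Kantorovich distance $d$ associated with $\rho(x,y)=\sum_k2^{-|k|-2}(|x_k-y_k|\wedge1)$. We have $d\le 1$, the balls $B(Q,\delta)$ are convex, the sets $\{Q:Q(x_0^2)\le C\}$ are compact, and
\begin{equation}\label{lip}
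d(R_n(x),R_n(y))\le n^{-1/2}|x-y|,\qquad d(Z,Z')\le\|Z_0-Z_0'\|_2
\end{equation}
for $x,y\in\rr^n$ and jointly stationary $Z,Z'$. We say that \emph{$X$ satisfies the LDP} if $R_n(X)$ satisfies an LDP on $\PP$ with speed $n$ and a good rate function.

Let $\lambda$ be the normalized Lebesgue measure on $\ttt=\rr/2\pi\zz$. The spectral measure $\sigma_Z$ of a square integrable stationary process is defined by $\ee Z_0Z_k=\int e^{ik\theta}d\sigma_Z$, and densities are taken with respect to $\lambda$. For bounded even $\varphi$, let $T(\varphi)$ be the filter with transfer function $\varphi$. It acts on $\ell^2(\zz)$ and on processes having a spectral density, and on all square integrable stationary processes if $\varphi$ is continuous. If $\Pi_n$ is the projection on the coordinates $1,\dots,n$, then $T_n(\varphi)=\Pi_nT(\varphi)\Pi_n$ is the Toeplitz matrix of $\varphi$.

When $f$ is bounded we write $G=T(g)$, so that $X=G\xi$, and define
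$$\EE_n(Q):=\inf\Big\{\frac{|u|^2}{2n}:\ u\in\ell^2(\zz),\ R_n(Gu)=Q\Big\},$$
$$\EE^-(Q):=\sup_{\delta>0}\liminf_{n\to\infty}\inf_{B(Q,\delta)}\EE_n,\qquad
\EE^+(Q):=\sup_{\delta>0}\limsup_{n\to\infty}\inf_{B(Q,\delta)}\EE_n .$$
The equality $\EE^-=\EE^+$ is the $\Gamma$-convergence of $\EE_n$, see \cite{DM}.

Write $H(\cdot|\cdot)$ for relative entropy and $\gamma_n$ for the standard Gaussian law on $\rr^n$. A jointly stationary pair $(Z,\eta)$ is \emph{admissible} if $\eta$ has a bounded spectral density and $\ee(\eta_0|Z)=0$. For such a pair let
$$h(\eta|Z):=\sup_{\ell\ge1}\frac1\ell\,H\big({\rm law}(Z,\eta_0,\dots,\eta_{\ell-1})\,\big|\,{\rm law}(Z)\otimes\gamma_\ell\big).$$

\begin{thm}\label{main}
The sequence $X$ satisfies the LDP if and only if both of the following hold:
\begin{itemize}
\item[\rm(i)] $X$ has a bounded spectral density;
\item[\rm(ii)] for every Lipschitz function $\Phi$ on $\PP$, the sequence
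$$e_n(\Phi):=\sup_{u\in\ell^2(\zz)}\Big\{\Phi(R_n(Gu))-\frac{|u|^2}{2n}\Big\}$$
converges.
\end{itemize}
Under {\rm(i)}, condition {\rm(ii)} is equivalent to $\EE^-=\EE^+=:\EE$. The rate function is then
\begin{equation}\label{rate}
I(Q)=\sup_{\delta>0}\,\inf\big\{\EE(Z)+h(\eta|Z):\ (Z,\eta)\text{ admissible},\ d(Z+G\eta,Q)<\delta\big\}.
\end{equation}
\end{thm}

\begin{rem}
Condition (ii) is deterministic, but we do not evaluate it for every bounded $f$. Corollary \ref{dich} below shows that it cannot be replaced by a condition on the local regularity of $f$: the position of the discontinuities matters.
\end{rem}

\begin{cor}\label{func}
Assume {\rm(i)} and {\rm(ii)}. If $F:\rr^{l+1}\to\rr^m$ is continuous and $F(x)=o(|x|^2)$ at infinity, then (\ref{add}) satisfies the LDP with good rate function $y\mapsto\inf\{I(Q):Q(F)=y\}$.
\end{cor}

\section{LDP for discontinuous spectral densities}

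In this section $f$ is bounded and $S_n=X_1+\dots+X_n$. The essential upper envelope
$$f^*(\theta):=\lim_{\delta\downarrow0}\ \esssup_{|t-\theta|<\delta}f(t)$$
is even and upper semicontinuous. It dominates $f$ almost everywhere and is continuous wherever $f$ is. A set $K\subset(0,\pi)$ is \emph{independent} if $\sum\ell_i\theta_i\in2\pi\zz$, with finitely many distinct $\theta_i\in K$ and $\ell_i\in\zz$, forces all $\ell_i$ to vanish. Countable sets may be finite or empty.

\begin{thm}\label{var}
Suppose that the set $D$ of discontinuities of $f^*$ in $(0,\pi)$ is countable and independent. Then $X$ satisfies the LDP if and only if
\begin{equation}\label{v}
v:=\lim_{n\to\infty}\frac1n\Var(S_n)\quad\text{exists}.
\end{equation}
In that case the rate function is (\ref{rate}), where, for square integrable $Z$ with mean $m$,
\begin{equation}\label{energy}
\EE(Z)=\frac{m^2}{2v}+\frac12\int_\ttt\frac{d\sigma_{Z-m}}{f^*}
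\end{equation}
(with $0/0=0$ and $1/0=+\infty$), and $\EE(Z)=+\infty$ for all other $Z$.
\end{thm}

\begin{rem}\label{ex}
Nothing is assumed at the frequencies $0$ and $\pi$, and $f$ may vanish on a set of positive measure. For an example, take $f=1+\one_B$, where $B$ is symmetric, has a Lebesgue density at $0$, and both $B$ and its complement meet every arc in positive measure. No version of $f$ has a point of continuity. But $f^*\equiv2$ and (\ref{v}) holds, so $X$ satisfies the LDP.
\end{rem}

The necessity of (\ref{v}) is the elementary half of the theorem, and is in the spirit of the counterexample of \cite{BD1}. The next result exhibits an obstruction which the sample mean does not see.

\begin{thm}\label{res}
If the finite set $K\subset(0,\pi)$ is not independent, there is a spectral density $f$, bounded away from $0$ and $\infty$ and of class $C^\infty$ outside $K\cup(-K)$, for which $X$ does not satisfy the LDP.
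\end{thm}

Continuity of $f$ at $0$ implies (\ref{v}) by Fej\'er's theorem. The two theorems therefore give the following dichotomy.

\begin{cor}\label{dich}
Let $K\subset(0,\pi)$ be countable. The LDP holds for all bounded spectral densities which are continuous at every point outside $K\cup(-K)$ if and only if $K$ is independent. In particular, a single pair of discontinuities $\pm\theta$, $0<\theta<\pi$, can destroy the LDP if and only if $\theta/\pi$ is rational.
\end{cor}

We finally ask when the rate function is the specific relative entropy
$$H_f(Q):=\limsup_{n\to\infty}\frac1nH\big(Q_n\,\big|\,N(0,T_n(f))\big),$$
where $Q_n$ is the $n$-dimensional marginal of $Q$. Recall that the periodogram $\mathcal I_n(\theta)=\frac1n|\sum_{k=1}^nX_ke^{ik\theta}|^2$ has mean $K_n*f(\theta)$, where $K_n$ is the Fej\'er kernel.

\begin{thm}\label{ent}
Suppose that $f$ and $1/f$ are bounded. Then $X$ satisfies the LDP with rate function $H_f$ if and only if
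\begin{equation}\label{fejer}
\lim_{n\to\infty}\ee\,\mathcal I_n(\theta)=f^*(\theta)\qquad\text{for every }\theta\in\ttt.
\end{equation}
\end{thm}

\begin{rem}
Condition (\ref{fejer}) is strictly weaker than continuity. It holds for $f=2-b$, where $b$ is a symmetric sum of disjoint continuous bumps of height one, accumulating only at $0$, whose supports have density zero at $0$. It fails in Remark \ref{ex}, where the LDP therefore holds with a rate function different from $H_f$.
\end{rem}

\section{A priori estimation}

The first lemma is a variant of Eldan's decomposition theorem \cite{El}, which bounds the covariance on average over a mixture. We need the bound for a single measure, and obtain it from a maximum principle.

\begin{lem}\label{tilt}
Let $A\subset\rr^n$ be a Borel set with $\gamma_n(A)\ge e^{-cn}$, and let $\eps>0$. There is a probability measure $\nu$ such that
$$\nu(A)=1,\qquad \Cov(\nu)\le\eps^{-1}{\rm Id},\qquad H(\nu|\gamma_n)\le\big(c+\eps(2c+1)\big)n.$$
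\end{lem}

\begin{proof}
The function $w(a)=\int_Ae^{-\eps|x-a|^2/2}\gamma_n(dx)$ is smooth, positive and vanishes at infinity. Let $a$ maximize it, and let $\nu$ have density $w(a)^{-1}\one_A(x)e^{-\eps|x-a|^2/2}$ with respect to $\gamma_n$. Then
$$0\ge\nabla^2\log w(a)=\eps^2\Cov(\nu)-\eps\,{\rm Id}.$$
By Jensen's inequality,
$$H(\nu|\gamma_n)\le-\log w(a)\le-\log w(0)\le cn+\frac\eps2\,\ee_{\gamma_n}\big(|x|^2\,\big|\,A\big),$$
and $\ee_{\gamma_n}(|x|^2/4\,|\,A)\le\log\ee_{\gamma_n}(e^{|x|^2/4}|A)\le cn+\frac n2\log2$.
\end{proof}

Below, $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm and $\one_n$ the indicator of $\{1,\dots,n\}$.

\begin{lem}\label{toep}
Let $f$ be bounded and $B_n:=T_n(f)^{1/2}$.

{\rm(a)} $\|B_n-T_n(g)\|_{HS}^2\le\|\Pi_nG({\rm Id}-\Pi_n)\|_{HS}^2=o(n)$.

{\rm(b)} If (\ref{v}) holds, then $|T_n(f)\one_n-v\one_n|^2=o(n)$.
\end{lem}

\begin{proof}
(a) We have $B_n^2\ge T_n(g)^2$, hence $B_n\ge T_n(g)\ge0$ by operator monotonicity of the square root. Therefore
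$$\tr(B_n-T_n(g))^2\le\tr\big[(B_n-T_n(g))(B_n+T_n(g))\big]=\tr T_n(f)-\tr T_n(g)^2.$$
The last quantity equals $\|\Pi_nG({\rm Id}-\Pi_n)\|_{HS}^2=\sum_k(|k|\wedge n)a_k^2=o(n)$.

(b) Let $s_j=\sum_{|k|\le j}\ee X_0X_k$. Then $(T_n(f)\one_n)_k=\frac12(s_{k-1}+s_{n-k})$ and $\sum_{0\le j<n}s_j=\Var(S_n)$. The sequence $(s_{j+i}-s_j)_{j\ge0}$ is a restriction of $2T(f)$ applied to the indicator of an interval of length $i$. Hence $\sum_{j}(s_{j+i}-s_j)^2\le4\|f\|_\infty^2i$. By (\ref{v}), for fixed $\delta>0$ the average of $s_{j+i}$ over $0\le i<\delta n$ tends to $v$, uniformly in $0\le j<n$. By convexity, $\limsup_n\frac1n\sum_{j<n}(s_j-v)^2\le4\|f\|_\infty^2\delta$. Let $\delta\to0$.
\end{proof}

The last lemma will allow us to place the spectrum of a \emph{non-linear} function of a Gaussian process in a prescribed set.

\begin{lem}\label{conv}
Let $B\subset\ttt$ be measurable and symmetric. In each of the following cases there are symmetric probability measures $\mu_s$, $s\ge1$, such that $\lim_s\mu_s^{*q}(B)=1$ for every $q\ge1$.

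{\rm(a)} $B$ meets every arc in positive measure. Here one can take $\mu_s\ll\lambda$ and $\mu_s\to\lambda$ weakly.

{\rm(b)} $B$ is open and $0\in\overline B$. Here one can take $\mu_s\to\delta_0$ weakly.
\end{lem}

\begin{proof}
Suppose that $\beta_1,\dots,\beta_s$ satisfy
\begin{equation}\label{sums}
\textstyle\sum_j\ell_j\beta_j\in B\qquad\text{for all }\ell\in\{-1,0,1\}^s\setminus\{0\},
\end{equation}
and let $\mu_s=\frac1{2s}\sum_j(\delta_{\beta_j}+\delta_{-\beta_j})$. Then $\mu_s^{*q}(B)\ge1-q^2/s$, because $q$ independent uniform indices are distinct with at least this probability.

(b) Choose $\beta_j\in B\cap(-1/s,1/s)$ successively, each so small that adding $\pm\beta_j$ to the finitely many sums already formed keeps them in $B$. Then (\ref{sums}) holds.

(a) Replace $B$ by the set of its density points, viewed as a periodic subset of $\rr$. Let $\chi\ge0$ be a nonzero continuous function with compact support in $\rr^s$. We claim that for nonzero, pairwise non-proportional linear forms $L_1,\dots,L_m$,
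$$\int\chi(\beta)\prod_{i\le m}\one_B(L_i\beta)\,d\beta>0.$$
Argue by induction, starting from $m=0$. Pick $w$ with $L_mw=1$ and set
$$J(t)=\int_{\ker L_m}\chi(tw+y)\prod_{i<m}\one_B(L_i(tw+y))\,dy.$$
For $i<m$ there is $y_i\in\ker L_m$ with $L_iy_i=L_iw$. So the $i$-th factor is the translate by $ty_i$ of a fixed bounded function on $\ker L_m$. Translations are continuous in $L^1_{loc}$, hence $J$ is continuous. By the induction hypothesis $J$ is positive on some interval, and so $\int J\one_B>0$. This proves the claim.

The vectors $\ell$ in (\ref{sums}), taken up to sign, are pairwise non-proportional. Hence (\ref{sums}) has a solution with $\beta_j\in(2\pi(j-1)/s,2\pi j/s)$, and then $\mu_s\to\lambda$. Finally convolve $\mu_s$ with the uniform law on $[-t_s,t_s]$. The sums in (\ref{sums}) are density points of $B$, so for $t_s$ small enough the new measure satisfies $\mu_s^{*q}(B)\ge1-2q^2/s$ for all $q\le s$.
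\end{proof}

\section{Proofs}

We first collect some tools. We shall use the entropy inequality
\begin{equation}\label{entineq}
\nu(A)\log\frac1{\mu(A)}\le H(\nu|\mu)+\log2 .
\end{equation}
Suppose that $f$ is bounded. Let $g_N$ be the Fej\'er approximations of $g$ and $G_N=T(g_N)$. This filter has range at most $N$, and $\|g-g_N\|_2\to0$ in $L^2(\lambda)$. Since $\|T_n(f)\|\le\|f\|_\infty$,
\begin{equation}\label{expo}
\ee\exp\Big(\frac1{4\|f\|_\infty}\sum_{k=1}^nX_k^2\Big)\le2^{n/2},
\end{equation}
so $R_n(X)$ is exponentially tight. The vector $(X_1,\dots,X_n)$ has the law of $B_nx$ under $\gamma_n$. By polar decomposition, $\Pi_nG$ and $B_n$ map balls of equal radius onto the same set. Hence $Gu$, $u\in\ell^2$, may be replaced by $B_nu$, $u\in\rr^n$, in the definitions of $\EE_n$ and $e_n$.

Several constructions use \emph{$p$-markers}: each integer is marked independently with probability $p$, and $j(k)$ denotes the last marker $\le k$. A \emph{block} is an interval $[j,j+\ell)$ between consecutive markers $j$ and $j+\ell$. A given interval of length $\ell$ is a block with probability $p_\ell=p^2(1-p)^{\ell-1}$, and $\sum_\ell\ell p_\ell=1$.

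\subsection{Proof of Theorem \ref{main}}

{\it Step 1. Under (i), condition (ii) means $\EE^-=\EE^+$.} This is a standard property of $\Gamma$-limits. The functions $\EE^\pm$ are lower semicontinuous, and $Q(x_0^2)\le2\|f\|_\infty\EE_n(Q)$. Sequences of bounded energy are thus relatively compact, which gives
$$\sup(\Phi-\EE^+)\le\liminf_n e_n(\Phi)\le\limsup_n e_n(\Phi)\le\sup(\Phi-\EE^-).$$
Conversely, for $\Phi_M=-Md(\cdot,Q)$,
$$\min\Big(M\delta,\inf_{B(Q,\delta)}\EE_n\Big)\le-e_n(\Phi_M)\le M\delta+\inf_{B(Q,\delta)}\EE_n.$$
So $\EE^-(Q)=\sup_M\liminf_n(-e_n(\Phi_M))$, and likewise for $\EE^+(Q)$ with $\limsup$.

\medskip
{\it Step 2. The LDP implies (i).} The closed sets $C_M=\{Q:Q(|x_0|\ge M)\ge1/64\}$ decrease to $\emptyset$. As the rate function is good, $\pp(R_n(X)\in C_M)$ decays exponentially for some $M$, which we fix.

Let $F_n=K_n*\sigma_X$ and $m_n=\max F_n$. If (i) fails then $m_n\to\infty$, since $F_n\lambda\to\sigma_X$ weakly. The covariance matrix $\Sigma_n$ of $(X_1,\dots,X_n)$ equals $T_n(2F_{2n}-F_n)$, and $F_{2n}\le2F_n$. Hence $\|\Sigma_n\|\le4m_n$. Let $F_n(\theta)=m_n$, $y=(e^{ik\theta})_{1\le k\le n}$ and $z=(L/m_n)\Sigma_ny$, with $L>0$. Then
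$$\sum_k|z_k|\ge|\langle y,z\rangle|=Ln,\qquad|z|^2\le4L^2n.$$
By the Cauchy--Schwarz inequality, $|z_k|\ge L/2$ for at least $n/16$ indices. So the real or the imaginary part of $z$, call it $z'$, has at least $n/32$ coordinates of modulus $\ge L/4$. For a large fixed $L$, Markov's inequality gives $\pp(R_n(X+z')\in C_M)\ge1/2$. The shift by $z'$ has relative entropy at most $L^2n/(2m_n)=o(n)$. By (\ref{entineq}), $\pp(R_n(X)\in C_M)=e^{-o(n)}$, a contradiction.

\medskip
{\it Step 3. The LDP implies (ii).} Let $\Phi$ be $\kappa$-Lipschitz. By Varadhan's lemma,
$$\Lambda_n(t):=\frac1{nt^2}\log\ee\exp\big(nt^2\Phi(R_n(X/t))\big)
=\sup_\nu\Big\{\int\Phi(R_n(B_nx/t))\,\nu(dx)-\frac{H(\nu|\gamma_n)}{nt^2}\Big\}$$
converges for every $t>0$. Let $x$ have law $\gamma_n$. Taking for $\nu$ the law of $x+tu$ with $u$ deterministic, and using (\ref{lip}), we get $\Lambda_n(t)\ge e_n(\Phi)-\kappa\|X_0\|_2/t$. By Talagrand's transport inequality \cite{Ta}, every $\nu$ is the law of $x+tu$ for a random $u$ with $t^2\ee|u|^2\le2H(\nu|\gamma_n)$. Hence $\Lambda_n(t)\le e_n(\Phi)+\kappa\|X_0\|_2/t$. Both bounds are uniform in $n$, so $e_n(\Phi)$ converges.

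\medskip
{\it Step 4. Upper bound.} Assume (i). We prove that
\begin{equation}\label{ub}
\limsup_n\frac1n\log\pp\big(R_n(X)\in B(Q,\delta)\big)\le-\inf\big\{\EE^-(Z)+h(\eta|Z)\big\},
\end{equation}
the infimum being over admissible pairs with $d(Z+G\eta,Q)\le\delta$.

Suppose that the probability is at least $e^{-cn}$ along a subsequence, and fix $\eps>0$. Apply Lemma \ref{tilt} to $\{x:R_n(B_nx)\in B(Q,\delta)\}$. Write a random vector with the resulting law as $u_n+\eta^n$, with $u_n$ deterministic and $\eta^n$ centered. Then $\Cov(\eta^n)\le\eps^{-1}{\rm Id}$ and
\begin{equation}\label{split}
\tfrac12|u_n|^2+H(\eta^n|\gamma_n)\le\big(c+\eps(2c+1)\big)n.
\end{equation}
Put $z^n=B_nu_n$, and let $J$ be independent and uniform on $\{1,\dots,n\}$. The pairs $(\tau^J\tilde z^n,\tau^J\tilde\eta^n)$ are stationary and have bounded second moments. Along a further subsequence they converge in law to a pair $(Z,\eta)$, and $|u_n|^2/2n$ converges. The first component has law $R_n(z^n)$, so $\EE^-(Z)\le\lim|u_n|^2/2n$.

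The pair $(Z,\eta)$ is admissible. Indeed $\ee[\eta^n_J\,b(\tau^J\tilde z^n)]=0$ for bounded continuous $b$, and this passes to the limit by uniform integrability. Also $\ee(\sum\alpha_k\eta_k)^2\le|\alpha|^2/\eps$ for finitely supported $\alpha$, by Fatou's lemma. So $\eta$ has a spectral density bounded by $1/\eps$.

The $n$ cyclic intervals of length $\ell$ cover each coordinate $\ell$ times. By Shearer's inequality,
$$\frac1n\sum_{j=1}^nH\big((\tilde\eta^n_j,\dots,\tilde\eta^n_{j+\ell-1})\,\big|\,\gamma_\ell\big)\le\frac\ell nH(\eta^n|\gamma_n).$$
The left side is a conditional relative entropy given $J$, and it can only decrease if we condition on $\tau^J\tilde z^n$ instead. By joint lower semicontinuity of $H$, we get $h(\eta|Z)\le\liminf\frac1nH(\eta^n|\gamma_n)$. With (\ref{split}),
$$\EE^-(Z)+h(\eta|Z)\le c+\eps(2c+1).$$

It remains to locate $Z+G\eta$. By convexity, $\ee R_n(z^n+B_n\eta^n)\in B(Q,\delta)$. Let $C_{n,N}$ be the circulant matrix given by the action of $G_N$ on $n$-periodic sequences. It differs from $T_n(g_N)$ by $O(1)$ in Hilbert--Schmidt norm, for fixed $N$. By Lemma \ref{toep}(a),
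$$\limsup_n\frac1n\ee|(B_n-C_{n,N})\eta^n|^2\le\limsup_n\frac{\|B_n-C_{n,N}\|^2_{HS}}{\eps n}\le\frac{\|g-g_N\|_2^2}\eps.$$
Since $G_N$ is continuous on $\rr^\zz$, we have $\ee R_n(z^n+C_{n,N}\eta^n)\to Z+G_N\eta$. Moreover $\ee((G-G_N)\eta)_0^2\le\|g-g_N\|_2^2/\eps$. Using (\ref{lip}) and letting $N\to\infty$, we find $d(Z+G\eta,Q)\le\delta$. As $\eps$ is arbitrary, (\ref{ub}) follows.

\medskip
{\it Step 5. Lower bound.} Assume (i). Let $(Z,\eta)$ be admissible, with $\sigma_\eta\le M\lambda$, and let $Q$ be the law of $Z+G\eta$. We prove that for all $\delta>0$,
\begin{equation}\label{lb}
\liminf_n\frac1n\log\pp\big(R_n(X)\in B(Q,\delta)\big)\ge-\EE^+(Z)-h(\eta|Z).
\end{equation}
We may assume that the right side is finite. Choose $u_n\in\ell^2$ such that $z^n=Gu_n$ satisfies $R_n(z^n)\to Z$ and $\limsup|u_n|^2/2n\le\EE^+(Z)$. Couple $\tau^J\tilde z^n$ optimally with $Z$, and then draw $\eta$ from its conditional law given $Z$. Conditioning on $J=j$ gives pairs $(Z^j,\eta^j)$, $1\le j\le n$, in which $\eta^j$ is centered, and
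\begin{equation}\label{coupl}
\frac1n\sum_{j=1}^n{\rm law}(Z^j,\eta^j)={\rm law}(Z,\eta),\qquad\frac1n\sum_{j=1}^n\ee\rho(\tau^j\tilde z^n,Z^j)\to0.
\end{equation}
By convexity, $\frac1n\sum_jH((\eta^j_0,\dots,\eta^j_{\ell-1})|\gamma_\ell)\le\ell\,h(\eta|Z)$. For $j\notin[1,n]$ let $\eta^j$ be a standard white noise. Take all the $\eta^j$ independent, take independent $p$-markers, and set
$$\zeta_k:=\eta^{j(k)}_{k-j(k)},\qquad k\in\zz.$$
Given the markers, the blocks of $\zeta$ are independent and centered. By convexity of the entropy and $\sum\ell p_\ell=1$,
\begin{equation}\label{cost}
H\big({\rm law}(u_n+\zeta)\,\big|\,{\rm law}(\xi)\big)\le\tfrac12|u_n|^2+n\,h(\eta|Z).
\end{equation}
Let $\Delta=G-G_N$. Orthogonality of the blocks, translation invariance of $\Delta$ and (\ref{coupl}) give
\begin{equation}\label{tail}
\ee|\Pi_n\Delta\zeta|^2\le n\sum_\ell p_\ell\,\ee|\Delta(\one_{[0,\ell)}\eta)|^2+\|\Pi_n\Delta\|_{HS}^2\le n(M+1)\|g-g_N\|_2^2,
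\end{equation}
where the Hilbert--Schmidt term accounts for the white blocks. This bound does not depend on $p$.

Now fix $N$ and a bounded Lipschitz function $F$ of finitely many coordinates. The variable $F(\tau^k(z^n+G_N\zeta))$ depends on $\zeta$ only in a window $[k-s,k+s]$, with $s=s(F,N)$. The covariance of the terms $k$ and $k'$ is $O((1-p)^{|k-k'|})$, since a marker between their windows decouples them. So the variance of their average over $1\le k\le n$ tends to $0$. With probability $(1-p)^{2s}$ the window lies in a single block. Condition on this event and on $k-j(k)=i$. For fixed $i$, by (\ref{coupl}), the average of the conditional means is
$$\frac1n\sum_{k=1}^n\ee F\big(\tau^i(\tau^{k-i}z^n+G_N\eta^{k-i})\big)\longrightarrow\ee F(Z+G_N\eta).$$
Hence the integral of $F$ against $R_n(z^n+G_N\zeta)$ is within $4sp\|F\|_\infty+o(1)$ of $\ee F(Z+G_N\eta)$, in probability. Such functions $F$ generate the topology. So for $p$ small enough, $d(R_n(z^n+G_N\zeta),Z+G_N\eta)<\delta/3$ with probability tending to $1$.

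Given $\eps\in(0,1)$, first choose $N$ with $(M+1)\|g-g_N\|_2^2\le\eps\delta^2/9$, and then $p$ as above. By (\ref{lip}) and (\ref{tail}), $R_n(G(u_n+\zeta))\in B(Q,\delta)$ with probability at least $1-\eps-o(1)$. Now (\ref{entineq}) and (\ref{cost}) give (\ref{lb}) on letting $\eps\to0$.

If $\EE^-=\EE^+$, then (\ref{ub}) and (\ref{lb}) give the weak LDP with rate function (\ref{rate}). Exponential tightness turns it into the full LDP with a good rate function \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}. \qed

\subsection{Proof of Corollary \ref{func}}

There are bounded continuous $F_j$ with $|F(x)-F_j(x)|\le\eps_j|x|^2$ and $\eps_j\to0$. By (\ref{expo}), the variables $\int F_j\,dR_n(X)$ are exponentially good approximations of both (\ref{add}) and $\int F\,dR_n(X)$. By (\ref{expo}) and the lower bound of the LDP, $Q(x_0^2)$ is bounded on each level set of $I$, so that $Q(F_j)\to Q(F)$ uniformly there. Apply \cite[Theorem 4.2.23]{DZ}. \qed

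\subsection{Proof of Theorem \ref{var}}

Write $\EE^0(Z)$ for the right side of (\ref{energy}). After proving the necessity of (\ref{v}), we show that (\ref{v}) implies $\EE^+\le\EE^0\le\EE^-$. Only square integrable $Z$ need be considered, since otherwise $\EE^-(Z)=\infty$. The main point, in Steps 3 and 4, is to move the spectrum of $Z$ into the set where $f$ is close to $f^*$, while hardly changing its law.

\medskip
{\it Step 1. Necessity.} For $\Phi(Q)=Q(x_0)$, the supremum defining $e_n(\Phi)$ equals $\Var(S_n)/2n$. Let $\Phi_M(Q)=Q((x_0\wedge M)\vee(-M))$, which is Lipschitz. In both suprema one may assume $|u|^2\le4\|f\|_\infty n$, as larger $u$ give negative values. Hence $|e_n(\Phi)-e_n(\Phi_M)|\le4\|f\|_\infty^2/M$ for all $n$, and (ii) implies (\ref{v}).

\medskip
{\it Step 2. $\EE^-\ge\EE^0$.} Let $z^n=\Pi_nGu_n$, with $|u_n|^2=O(n)$ and $R_n(z^n)\to Z$ along a subsequence. Let $\varphi>f^*$ be even and continuous, $t\in\rr$, and let $b$ be bounded and continuous on $\rr^\zz$ with $\ee b(Z)=0$. Put $y=(b(\tau^k\tilde z^n))_{1\le k\le n}$. Expanding $|u_n-G(y+t\one_n)|^2\ge0$, we get
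$$|u_n|^2\ge2\langle z^n,y+t\one_n\rangle-\langle y,T_n(\varphi)y\rangle-2t\langle y,T_n(f)\one_n\rangle-t^2\Var(S_n).$$
By Lemma \ref{toep}(b), $\langle y,T_n(f)\one_n\rangle=v\langle y,\one_n\rangle+o(n)=o(n)$. Therefore
$$\liminf\frac{|u_n|^2}n\ge2\ee[Z_0b(Z)]-\int\varphi\,d\sigma_b+2tm-t^2v,$$
where $\sigma_b$ is the spectral measure of $(b(\tau^kZ))_k$. By density, this holds for all centered square integrable $b(Z)$. For $b(Z)=(T(1/\varphi)(Z-m))_0$, the first two terms add up to $\int d\sigma_{Z-m}/\varphi$. Optimize in $t$ and let $\varphi\downarrow f^*$.

\medskip
In the next two steps we fix $\eps>0$ and put $\psi=1/(f^*+\eps)$. Let $\bar\psi$ be the upper semicontinuous envelope of $\psi$. Then $\bar\psi\le1/\eps$, and $\bar\psi=\psi$ outside the countable set $D'=D\cup(-D)\cup\{0,\pi\}$.

\medskip
{\it Step 3. Moving the atoms.} We claim that every centered square integrable $Z$ is a limit in law of centered square integrable stationary processes $\hat Z$ with
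\begin{equation}\label{atoms}
\limsup\int\bar\psi\,d\sigma_{\hat Z}\le\int\psi\,d\sigma_Z.
\end{equation}
Fix $\alpha>0$. Choose distinct $\theta_1,\dots,\theta_r\in D$ such that $S=\{0,\pi,\pm\theta_1,\dots,\pm\theta_r\}$ satisfies $\sigma_Z(D'\setminus S)\le\eps\alpha$. Set $\theta_0=0$ and $\theta_{r+1}=\pi$, and let $A_i$ be the $L^2$ limit of $\frac1n\sum_{k=1}^nZ_ke^{-ik\theta_i}$. Write $Z=Z^\flat+W$, where
$$Z^\flat_k=A_0+\sum_{i=1}^r2\,{\rm Re}(A_ie^{ik\theta_i})+(-1)^kA_{r+1}.$$
The measures $\sigma_{Z^\flat}$ and $\sigma_W$ are the restrictions of $\sigma_Z$ to $S$ and to its complement.

By independence and Kronecker's theorem, the multiples of $\Theta=(\theta_1,\dots,\theta_r,\pi)$ are dense in the group $\ttt^r\times\{0,\pi\}$. Define an element $U$ of this group by $U_i=\arg A_i$, using the $i$-th coordinate of an independent Haar element when $A_i=0$. Let $V=(A_0,|A_1|,\dots,|A_{r+1}|)$. Shifting $Z$ multiplies $A_i$ by $e^{i\theta_i}$, so
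\begin{equation}\label{equi}
(\tau W,V,U+\Theta)\ \text{ has the law of }\ (W,V,U).
\end{equation}
It follows that $U$ is Haar distributed and independent of $V$. This is the only use of the independence of $D$.

Let $\omega$ be an independent standard white noise. From each $\omega_j$ extract a $p$-marker and an independent uniform variable $\omega_j'$. Choose a measurable $\Psi$ such that $(\Psi(V,U,\omega_0'),V,U)$ has the law of $(W,V,U)$, and put
\begin{equation}\label{resample}
W^p_k:=\Psi\big(V,U+j(k)\Theta,\omega'_{j(k)}\big)_{k-j(k)}.
\end{equation}
This is a fixed square integrable function of $(V,U+k\Theta,\tau^k\omega)$. By (\ref{equi}), given the markers, $W^p$ has on each block the same joint law with $(V,U)$ as $W$. So $W^p$ is centered and, as $p\to0$, $Z^\flat+W^p\to Z$ in law and $\sigma_{W^p}\to\sigma_W$ weakly.

We now change the frequencies. Let $Y,Y'$ be centered stationary Gaussian sequences, independent of each other and of the rest, whose spectral measures $\mu,\mu'$ are probability measures. Choose Borel functions $v_i$ such that $(v_i(Y_0))_{0\le i\le r+1}$ has the law of $V$. Given $\theta_1',\dots,\theta_r'$, make the following replacements in $Z^\flat_k$ and $W^p_k$:
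$$V\ \to\ (v_i(Y_k))_i,\qquad U_i+k\theta_i\ \to\ U_i+k\theta_i'\quad(i\le r),\qquad U_{r+1}+k\pi\ \to\ \arg\big((-1)^kY_k'\big).$$
We obtain jointly stationary centered processes $\hat Z^\flat$ and $\hat W$. They are fixed square integrable functions of the stationary sequence $(Y_k,(U_i+k\theta_i')_{i\le r},(-1)^kY_k',\tau^k\omega)$, whose one-dimensional law does not depend on $(\theta',\mu,\mu')$. Approximate these functions in $L^2$ by bounded continuous ones. It follows that the law and the covariances of $(\hat Z^\flat,\hat W)$ tend to those of $(Z^\flat,W^p)$ as $\theta_i'\to\theta_i$ and $\mu,\mu'\to\delta_0$. Moreover
\begin{equation}\label{flat}
\sigma_{\hat Z^\flat}=\sigma_{v_0(Y)}+\sum_{i=1}^r\sigma_{v_i(Y)}*(\delta_{\theta_i'}+\delta_{-\theta_i'})+\sigma_{v_{r+1}(Y)}*\sigma_{\sign Y'}*\delta_\pi,
\end{equation}
and the term of index $i$ has mass $\sigma_Z(\{\theta_i,-\theta_i\})$.

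The set $O_i=\{\bar\psi<\psi(\theta_i)+\alpha\}$ is open and symmetric, and $\theta_i$ lies in its closure. Indeed, for every $\delta>0$, each neighborhood of $\theta_i$ meets $\{f>f^*(\theta_i)-\delta\}$ in positive measure, while $f\le f^*$ and $\bar\psi=\psi$ almost everywhere. Since $v_0(Y_0)$ and $\sign Y_0'$ are centered, their Hermite expansions give
$$\sigma_{v_0(Y)}=\sum_{q\ge1}c_q\mu^{*q},\qquad\sigma_{\sign Y'}=\sum_{q\ge1}c_q'(\mu')^{*q},$$
with summable nonnegative coefficients which do not depend on $\mu,\mu'$. Choose $\theta_i'\in O_i$ close to $\theta_i$. Next take $\mu'$ from Lemma \ref{conv}(b) for the set $O_{r+1}-\pi$, with $s$ large. Last take $\mu$ from the same lemma for $O_0$, with $s$ so large that each $\sigma_{v_i(Y)}$ is weakly as close as we wish to a multiple of $\delta_0$. As the $O_i$ are open, the term of index $i$ in (\ref{flat}) then has arbitrarily small mass outside $O_i$.

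Letting $p\to0$, we thus obtain a sequence along which $\hat Z:=\hat Z^\flat+\hat W\to Z$ in law, $\sigma_{\hat Z^\flat}\to\sigma_{Z^\flat}$, $\sigma_{\hat W}\to\sigma_W$, and
$$\limsup\int\bar\psi\,d\sigma_{\hat Z^\flat}\le\int(\psi+\alpha)\,d\sigma_{Z^\flat},\qquad
\limsup\int\bar\psi\,d\sigma_{\hat W}\le\int\bar\psi\,d\sigma_W\le\int\psi\,d\sigma_W+\alpha.$$
The cross-spectral measure of $\hat Z^\flat$ and $\hat W$ tends to $0$ in total variation. To see this, apply the Cauchy--Schwarz inequality on a small neighborhood of $S$, where $\sigma_W$ is small, and on its complement, where $\sigma_{Z^\flat}$ vanishes. Since $\alpha$ is arbitrary, (\ref{atoms}) follows.

\medskip
{\it Step 4. From $f^*$ to $f$.} We claim that every centered square integrable $\hat Z$ is a limit in law of centered ergodic processes $Z'$ having a spectral density, with
\begin{equation}\label{reloc}
\limsup\int\frac{d\sigma_{Z'}}{f+\eps}\le\int\bar\psi\,d\sigma_{\hat Z}.
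\end{equation}
It suffices to obtain the bound $\int\varphi\,d\sigma_{\hat Z}$ for any even continuous $\varphi>\bar\psi$. Use (\ref{resample}) for $\hat Z$, without $V$ and $U$. It approximates $\hat Z$, in law and in covariance, by processes whose $k$-th term is a centered square integrable function of $\tau^k\omega$. Polynomials are dense in $L^2$, so we may assume that $\hat Z_k=P(\tau^k\omega)$, for a polynomial $P$ in finitely many coordinates.

By the definition of $f^*$, the set $B=\{1/(f+\eps)<\varphi\}$ meets every arc in positive measure. Let $Y^s$ be the centered Gaussian sequence with the spectral measure $\mu_s$ of Lemma \ref{conv}(a), and put $Z^s_k=P(\tau^kY^s)-\ee P(Y^s)$. This process is ergodic, because $\mu_s\ll\lambda$. It tends to $\hat Z$ in law and in covariance, because $\mu_s\to\lambda$. By Wick's formula, $\ee Z_0^sZ_k^s$ is a linear combination of finitely many products $\prod_{i=1}^q\ee Y^s_0Y^s_{k+k_i}$, $1\le q\le\deg P$, with coefficients independent of $k$ and bounded in $s$. Hence
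$$\sigma_{Z^s}\le C\sum_{q=1}^{\deg P}\mu_s^{*q}.$$
So $Z^s$ has a spectral density and $\sigma_{Z^s}(B^c)\to0$. Consequently
$$\int\frac{d\sigma_{Z^s}}{f+\eps}\le\int\varphi\,d\sigma_{Z^s}+\frac{\sigma_{Z^s}(B^c)}\eps\longrightarrow\int\varphi\,d\sigma_{\hat Z}.$$

\medskip
{\it Step 5. $\EE^+\le\EE^0$.} Suppose that $\EE^0(Z)<\infty$, and put $L=\int d\sigma_{Z-m}/f^*$. By Steps 3 and 4, for each $\eps>0$ there is a centered ergodic $Z'$, having a spectral density, such that $d(m+Z',Z)<\eps$ and $\int d\sigma_{Z'}/(f+\eps)\le L+\eps$. The process $w=T(g/(f+\eps))Z'$ satisfies
$$\ee w_0^2\le L+\eps,\qquad\ee(Gw-Z')_0^2=\int\frac{\eps^2\,d\sigma_{Z'}}{(f+\eps)^2}\le\eps(L+\eps).$$
Let $u_n=\Pi_nw+(m/v)G\one_n$, the last term being omitted if $m=0$. As $w$ is centered, $\ee|u_n|^2/n\to\ee w_0^2+m^2/v$.

We have $\ee|\Pi_nG({\rm Id}-\Pi_n)w|^2=o(n)$. This follows from Lemma \ref{toep}(a) if $w$ has a bounded spectral density. In general, split $w$ into such a process and one of small variance. By Lemma \ref{toep}(b), (\ref{lip}) and the ergodic theorem, $R_n(Gu_n)$ converges in probability to the law of $m+Gw$. For $\alpha>0$, the event $\{|u_n|^2\le(1+\alpha)\ee|u_n|^2\}$ has probability at least $\alpha/(1+\alpha)$. We can therefore select deterministic values of $u_n$ which show that
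$$\EE^+(m+Gw)\le\frac{m^2}{2v}+\frac{L+\eps}2.$$
As $\eps\to0$, $m+Gw\to Z$ in law. Lower semicontinuity gives $\EE^+(Z)\le\EE^0(Z)$, and Theorem \ref{main} concludes the proof. \qed

\subsection{Proof of Theorem \ref{res}}

{\it Step 1. The density and a test functional.} After discarding some points of $K$ and changing the sign of others, we have $\sum_{i=1}^r\ell_i\theta_i\in2\pi\zz$ with all $\ell_i\ge1$ and with $2r$ distinct points $\pm\theta_i$. Fix $\beta>0$ such that the arcs $\pm\theta_i+[-2\beta,2\beta]$ are disjoint. Let $b:\rr\to[0,1]$ be smooth, supported in $[1,4]$ and equal to $1$ on $[2,3]$. Take integers $n_1\ge4/\beta$ and $n_{j+1}\ge4n_j$ with $n_{j+1}/n_j\to\infty$. Define an even function $g$ by
$$g(\pm(\theta_i+t))=\sum_{j\ge1}b(n_jt)\quad(|t|\le2\beta),$$
and $g=0$ elsewhere. It is bounded by $1$ and smooth outside $\{\pm\theta_i\}$. We first show that (ii) fails for $f=g^2$.

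Let $\chi$ be a Schwartz function whose Fourier transform equals $1$ on $[-\beta,\beta]$ and vanishes outside $[-2\beta,2\beta]$. Put
$$A_i(x,t)=\sum_kx_ke^{-ik\theta_i}\chi(t-k),\qquad
\Lambda(a)=\log\Big(\frac12+\Big|1-\prod_{i=1}^ra_i^{\ell_i}\Big|\Big),\quad a\in\mathbb C^r,$$
and $F(x)=\int_0^1\Lambda(A(x,t))\,dt$, where $A=(A_1,\dots,A_r)$. The function $\Lambda$ is continuous and plurisubharmonic, and $|\Lambda(a)|\le C(1+|a|)$. We have $A_i(\tau x,t)=e^{i\theta_i}A_i(x,t+1)$. The integer relation therefore gives $\Lambda(A(\tau x,t))=\Lambda(A(x,t+1))$.

Suppose that $z^n\in\ell^2$, $|z^n|^2=O(n)$ and $R_n(z^n)\to Q$ along a subsequence. Then
\begin{equation}\label{test}
Q(F)=\lim\frac1n\sum_{k=0}^{n-1}F(\tau^kz^n)=\lim\int_0^1\Lambda(A(z^n,ns))\,ds.
\end{equation}
Indeed, the measures $\frac1n\sum_{k=0}^{n-1}\delta_{\tau^kz^n}$ tend to $Q$, and under them all coordinates have uniformly bounded second moments. So the series defining $A_i$ converge in $L^2$ uniformly in $n$ and $t\in[0,1]$, and $\Lambda(A)$ is uniformly integrable.

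\medskip
{\it Step 2. Resonance along $n=n_j$.} The functions $a(s)=\int c(t)e^{ist}dt$, with $c\in C_c^\infty(2,3)$, are dense in $C([0,1],\mathbb C)$. This is because a measure annihilating them has an entire Fourier transform vanishing on an interval. Pick one with $|1-a^{\ell_1+\dots+\ell_r}|\le1/4$ on $[0,1]$, and let
$$z^n_k=\sum_{i=1}^r2\,{\rm Re}\big(a(k/n)e^{ik\theta_i}\big).$$
The Fourier transform of $z^n$ is supported where $g=1$, so $z^n=Gz^n$. Also $|z^n|^2=O(n)$ and $A_i(z^n,ns)=a(s)$. Any limit point $Q$ of $R_n(z^n)$ thus satisfies
\begin{equation}\label{on}
\EE^-(Q)<\infty,\qquad Q(F)\le\log(3/4).
\end{equation}

\medskip
{\it Step 3. No resonance along $n=\lfloor\sqrt{n_jn_{j+1}}\rfloor$.} Suppose that $\EE^+(Q)<\infty$. Then there are $z^n=Gu_n$ with $|u_n|^2=O(n)$ and $R_n(z^n)\to Q$. The functions $a^n(s)=A(z^n,ns)$ are bounded in $L^2(\rr)$. Their Fourier transforms have compact support contained in $[0,4n/n_{j+1}]\cup[n/n_j,\infty)$. So each $a^n$ extends to a bounded holomorphic function on the upper half-plane. Since $n/n_{j+1}\to0$ and $n/n_j\to\infty$, the Cauchy--Schwarz inequality gives $\sup_s|a^n(s+iy)|\to0$ for every $y>0$.

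The bounded subharmonic function $\Lambda\circ a^n$ is dominated by the Poisson integral of its boundary values. Denoting the Poisson kernel by $P_y$, we get
$$\log\frac32=\lim\int_0^1\Lambda(a^n(s+iy))\,ds\le\liminf\int_\rr(P_y*\one_{[0,1]})(s)\,\Lambda(a^n(s))\,ds.$$
As $y\to0$, $P_y*\one_{[0,1]}\to\one_{[0,1]}$ in $L^1$ and in $L^2$, while $\Lambda(a^n)$ is bounded in $L^\infty+L^2$. By (\ref{test}), $Q(F)\ge\log(3/2)$, which contradicts (\ref{on}). So $\EE^-\ne\EE^+$, and $e_n(\Phi)$ fails to converge for some $\kappa$-Lipschitz $\Phi$.

Finally, replace $f$ by $f+\eps$. This changes $g$ by at most $\sqrt\eps$ uniformly. Only vectors with $|u|^2\le2\kappa n$ matter in $e_n(\Phi)$, so by (\ref{lip}) it changes by at most $\kappa\sqrt{2\kappa\eps}$. For small $\eps$ it still fails to converge, and Theorem \ref{main} applies. \qed

\subsection{Proof of Theorem \ref{ent}}

Let $y_\theta=(e^{ik\theta})_{1\le k\le n}$ and $\kappa_n(\theta)=\frac1n\langle y_\theta,T_n(f)^{-1}y_\theta\rangle$. The Cauchy--Schwarz inequality and the Schur complement inequality $T_n(f)^{-1}\le T_n(1/f)$ give
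\begin{equation}\label{kappa}
\frac1{K_n*f}\le\kappa_n\le K_n*\frac1f.
\end{equation}

{\it Step 1. Necessity.} Let $Q^\theta$ be the centered Gaussian law with spectral measure $f\lambda+\frac12(\delta_\theta+\delta_{-\theta})$. Its covariance matrix is a perturbation of $T_n(f)$ of rank at most two, so $H(Q^\theta_n|N(0,T_n(f)))=\frac n2\kappa_n(\theta)+O(\log n)$. If $H_f$ is a rate function, then $\kappa(\theta):=\limsup_n\kappa_n(\theta)=2H_f(Q^\theta)$ is lower semicontinuous. By (\ref{kappa}), $\kappa\le1/f$ almost everywhere, hence $\kappa\le1/f^*$ everywhere. By (\ref{kappa}) again, $\liminf_nK_n*f\ge f^*$. The inequality $\limsup_nK_n*f\le f^*$ always holds.

\medskip
{\it Step 2. Sufficiency.} Assume (\ref{fejer}). Then $f=f^*$ almost everywhere. The Fej\'er means of $(f-f^*(\theta))_+$ at $\theta$ always tend to $0$, so (\ref{fejer}) gives
\begin{equation}\label{leb}
\big(K_n*|f-f^*(\theta)|\big)(\theta)\to0\qquad\text{for every }\theta.
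\end{equation}
Hence all three terms of (\ref{kappa}) tend boundedly to $1/f^*$. Let $h(Q)=\lim\frac1nH(Q_n|\gamma_n)$. For $\varphi$ bounded away from $0$ and $\infty$, put
$$\HH_\varphi(Q)=h(Q)-\frac12Q(x_0^2)+\frac12\int\log\varphi\,d\lambda+\frac12\int\frac{d\sigma_Q}\varphi$$
if $Q(x_0^2)<\infty$, and $\HH_\varphi(Q)=\infty$ otherwise. We have $\ee_Q\langle x,T_n(f)^{-1}x\rangle=n\int\kappa_nd\sigma_Q$. Together with Szeg\H o's theorem on $\det T_n(f)$, this shows that $H_f=\HH_{f^*}$.

For continuous positive $\varphi$, the Gaussian sequence with spectral density $\varphi$ satisfies the LDP with rate function $\HH_\varphi$ \cite{DV}. If $\varphi\ge f^*$, the density of $N(0,T_n(f))$ is at most $(\det T_n(\varphi)/\det T_n(f))^{1/2}$ times that of $N(0,T_n(\varphi))$. Therefore
$$\lim_{\delta\to0}\limsup_n\frac1n\log\pp\big(R_n(X)\in B(Q,\delta)\big)\le-\HH_\varphi(Q)+\frac12\int\log\frac\varphi f\,d\lambda,$$
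and the right side tends to $-H_f(Q)$ as $\varphi\downarrow f^*$.

For the lower bound, let first $Q=\frac1s\sum_{i=1}^sQ^i$, with $Q^i$ ergodic and $H_f(Q^i)<\infty$. Cut $[1,n]$ into intervals $J_1,\dots,J_s$ of length $n/s+O(1)$, and let $\nu_n$ be the product of the marginals of $Q^i$ on $J_i$. Under $\nu_n$, $R_n\to Q$ in probability. The cross terms in $\ee_{\nu_n}\langle x,T_n(1/f)x\rangle$ are constant multiples of
$$\big\langle\one_{J_i},T\big(1/f-1/f^*(0)\big)\one_{J_{i'}}\big\rangle,\qquad i\ne i',$$
and these are $o(n)$ by the Cauchy--Schwarz inequality and (\ref{leb}). Using $T_n(f)^{-1}\le T_n(1/f)$, we obtain
$$\limsup_n\frac1nH\big(\nu_n\,\big|\,N(0,T_n(f))\big)\le\frac1s\sum_iH_f(Q^i),$$
and (\ref{entineq}) gives the lower bound at $Q$ with this cost. For general $Q$ with $H_f(Q)<\infty$, the value $H_f(Q)$ is the average of $H_f$ over the ergodic components of $Q$. Indeed this is true for $h$ \cite[Section 5.4]{DS}, and the other terms of $\HH_{f^*}$ are linear or constant. Sample the $Q^i$ independently from the ergodic decomposition and let $s\to\infty$. The law of large numbers gives the lower bound $-H_f(Q)$ for every neighborhood of $Q$. Exponential tightness completes the proof. \qed

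\end{document}
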